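\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Opt}{\textsf{Opt}}

\title{Secretaries with Advice: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When every candidate in the secretary problem comes with a piece of advice, how much of it must an optimal policy remember? D\"utting, Lattanzi, Paes Leme and Vassilvitskii showed that under two independence conditions the answer is none. Their proof translates policies into a linear program and back.

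We give a direct proof from one recursion and linearity of expectation. It allows ties and arbitrary signal spaces, and it produces an explicit deterministic policy.

The same recursion shows that the greedy solution of their dual program is always optimal, and that random arrival order makes a threshold policy optimal. This also shortens the proofs of their theorems on samples and on binary advice.
\end{abstract}

\section{Introduction}

An employer interviews $n$ candidates in sequence, decides on each before seeing the next, and wins only by hiring the best. Under random arrival order the optimal winning probability tends to $1/e$ \cite{Dynkin}. Side information helps. With scores drawn from a known continuous distribution the limit is about $0.58$ \cite{GM}, and samples of earlier candidates give the values in between \cite{CS,Correa}.

D\"utting, Lattanzi, Paes Leme and Vassilvitskii \cite{DLPV} treat all such information as \emph{advice}: each candidate carries a signal, and the joint distribution of signals and ranks is known. Their main theorem gives two conditions on this distribution, \emph{Non-Filtering} (NF) and \emph{History-Irrelevance} (HI), under which the employer can forget all past signals at no cost. In this note we give a shorter proof of that theorem.

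\subsection{Our Contribution}

\paragraph{Setup}
A policy is \emph{memoryless} if its decision depends only on the time, on the current signal, and on whether the current candidate is the best so far.

\begin{thmx}[Restatement of Theorem~\ref{thm:main}; Theorem 8 of \cite{DLPV}]
Under NF and HI, a deterministic memoryless policy is optimal among all policies.
\end{thmx}

\paragraph{Techniques}
The only earlier proof we know is that of \cite{DLPV}. It sets up a linear program and shows that every policy gives a feasible point of the same value. It then builds a randomized memoryless policy from any feasible point, shows by induction that this policy reproduces the point, and computes its value.

We write down the optimal policy instead. Let $H_i$ be the history at time $i$, let $X_i$ indicate that candidate $i$ is the best overall, and put $x^+=\max\{x,0\}$. Working backwards in time, set
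\[
G_i=\E\Big[X_i-\sum_{j>i}G_j^+\ \Big|\ H_i\Big].
\]
One inequality shows that it is optimal to hire at the first positive $G_i$, whatever the advice. The right-hand side is a sum in which each term concerns a single candidate. HI removes the history from the first term and NF removes it from each of the others, so the policy is memoryless. The full proof is in Section~\ref{sec:memoryless}. It needs no linear program and quotes no theorem on optimal stopping.

The additive form is what keeps the proof short. The usual dynamic program passes through times at which the candidate is not the best so far, and its value at those times does depend on the history. The classical remedy is to jump from one best-so-far candidate to the next \cite{Dynkin}. But the position of the \emph{next} such candidate depends on all the intermediate times jointly, while NF is a statement about one later time. That route therefore needs a further argument to establish a Markov property. Our recursion uses NF as it is stated.

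\paragraph{Applications}
Sections~\ref{sec:thresholds}--\ref{sec:binary} are not needed for the main theorem. They show that the other theorems of \cite{DLPV} also follow from the recursion. In \cite{DLPV}, threshold policies are derived from the hypothesis that a greedy dual solution is optimal and monotone, and its optimality is checked by a separate induction for each kind of advice. We show that it is always optimal (Proposition~\ref{prop:greedy}). A swap of two neighboring candidates then gives thresholds in every random-order model with NF and HI (Theorem~\ref{thm:threshold}). Finally, we recover the explicit solutions for samples (Theorem~\ref{thm:samples}) and for a binary classifier (Theorem~\ref{thm:binary}).

\subsection{Related Work}

\paragraph{Optimal Stopping}
The first step of our proof is classical backward induction in a different form. The variables $G_i^+$ are the increments of the compensator in the Doob decomposition of the Snell envelope \cite{Snell,CRS}. In finance, writing the value through these increments is known as the early exercise premium representation \cite{CJM}; see \cite{BM} for discrete time. Our recursion is also the greedy dual recursion of \cite[Section 4]{DLPV}, written for whole histories. What we add is the observation that in this form it certifies its own optimality and that NF and HI apply to it term by term.

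\paragraph{Linear Programs for Secretary Problems}
The program of \cite{DLPV} extends that of Buchbinder, Jain and Singh \cite{BJS}. Kurokawa and Matsui \cite{KM} and Perez-Salazar, Singh and Toriello \cite{PST} relate the latter program to dynamic programming by duality. These are the closest precedents for Proposition~\ref{prop:greedy}; they concern models in which the best-so-far events are independent. Balkanski et al.\ \cite{BCGY} use a program indexed by histories for predictions that have no known distribution.

\paragraph{Secretaries with Samples}
The sampling model of \cite{DLPV} is taken from Kaplan, Naori and Raz \cite{KNR}, and Correa et al.\ \cite{Correa} solve a variant with independent sampling. Optimal rules for best choice with a training sample go back to Campbell and Samuels \cite{CS}. Our treatment uses two old ideas: comparing the current candidate with the next best-so-far one \cite{GM}, and the monotone case of optimal stopping \cite{CRS}.

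\section{Model of Secretaries with Advice}\label{sec:model}

We use the model of \cite{DLPV}. Secretary $i\in[n]$ has a rank $r_i\in[n]$ and a signal $s_i$ in a measurable space $\S$, and all of these have a known joint distribution. Higher ranks are better, ties are allowed, and at least one rank equals $n$. The \emph{history} $H_i$ consists of $s_1,\dots,s_i$ and the relative order of $r_1,\dots,r_i$. We write $x^-=(-x)^+$ and $\E[Z;A]=\E[Z\one_A]$. Relations between random variables hold almost surely.

\paragraph{Best-so-far Event}
Let $T_i=\{r_i\ge r_j\text{ for all }j<i\}$ and $X_i=\one\{r_i=n\}$. The history $H_i$ determines whether $T_i$ occurs, and $X_i=0$ outside $T_i$.

\paragraph{Policies}
A deterministic policy is a random time $\tau\in[n+1]$ such that $H_i$ determines whether $\tau=i$, for each $i\le n$. The value $n+1$ means that nobody is hired. The policy \emph{wins} if $\tau\le n$ and $X_\tau=1$. A randomized policy becomes deterministic once its coins are fixed, so randomization does not raise the optimal winning probability $\Opt$.

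\paragraph{Signal Structure Properties}
Conditioning on $T_i$ always means conditioning on its occurrence.

\begin{definition}[Non-Filtering]
NF holds if, for all $i<j$, the law of $H_i$ given $(T_i,s_i,T_j,s_j)$ equals its law given $(T_i,s_i)$.
\end{definition}

\begin{definition}[History-Irrelevance]
HI holds if, for all $i$, the variables $H_i$ and $X_i$ are independent given $(T_i,s_i)$.
\end{definition}

Independence is symmetric, so both properties say that the history does not help to predict something. Precisely, for $j>i$ and bounded measurable $f$,
\begin{equation}\label{eq:forget}
\E[Z\mid H_i]=\E[Z\mid T_i,s_i]\ \text{ on }T_i,
\qquad\text{if }Z=X_i\text{ or }Z=\one_{T_j}f(s_j).
\end{equation}
To check this, work under $\P[\,\cdot\mid T_i]$ and let $W$ be a bounded function of $H_i$. Then $\E[WZ]=\E[\E[W\mid s_i]\,Z]=\E[W\,\E[Z\mid s_i]]$, where the first equality is HI for the first choice of $Z$ and NF for the second.

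\section{Memoryless Policies}\label{sec:memoryless}

A \emph{memoryless policy} hires only on $T_i$, and on reaching time $i$ does so with a probability that depends only on $i$ and $s_i$.

\begin{theorem}\label{thm:main}
Under NF and HI, a deterministic memoryless policy is optimal among all policies.
\end{theorem}

\begin{proof}
Put $G_{n+1}=0$, and for $i=n,\dots,1$ define the \emph{gain}
\begin{equation}\label{eq:gain}
G_i=\E\Big[X_i-\sum_{j>i}G_j^+\ \Big|\ H_i\Big].
\end{equation}
Let $\tau^*$ be the first $i$ with $G_i>0$, or $n+1$ if there is none.

\medskip
\noindent\emph{Step 1: $\tau^*$ is optimal.}
Let $\tau$ be a deterministic policy. Since $H_i$ determines whether $\tau=i$, equation \eqref{eq:gain} gives $\E[X_i;\tau=i]=\E[G_i+\sum_{j>i}G_j^+;\tau=i]$. Summing over $i$,
\begin{equation}\label{eq:bound}
\P[\tau\text{ wins}]=\E\Big[G_\tau+\sum_{j>\tau}G_j^+\Big]\le\E\Big[\sum_{j=1}^nG_j^+\Big].
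\end{equation}
Equality holds for $\tau^*$, because $G_j^+=0$ for $j<\tau^*$ and $G_{\tau^*}\ge0$.

\medskip
\noindent\emph{Step 2: $\tau^*$ is memoryless.}
We show by backward induction that $G_i^+=\one_{T_i}\,g_i(s_i)^+$ for some bounded function $g_i$. Suppose this holds for all $j>i$. On $T_i$, equation \eqref{eq:forget} applies to every term of \eqref{eq:gain}, so $G_i$ is a function $g_i(s_i)$ there. Outside $T_i$ we have $X_i=0$, so $G_i\le0$. This completes the induction. Hence $\tau^*$ hires the first best-so-far secretary $i$ with $g_i(s_i)>0$.
\end{proof}

\paragraph{All Optimal Policies}
The slack in \eqref{eq:bound} is
\begin{equation}\label{eq:slack}
\Opt-\P[\tau\text{ wins}]=\E\Big[\sum_{j<\tau}G_j^++G_\tau^-\Big],
\end{equation}
and averaging over the coins extends this to randomized policies. So a policy is optimal if and only if, almost surely, it rejects no positive gain and accepts no negative gain. In particular, \emph{every} optimal policy makes the memoryless decision above, except possibly when the gain is exactly zero.

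\section{Optimality of Threshold Policies}\label{sec:thresholds}

\paragraph{Threshold Policies}
A \emph{threshold policy} is given by a function $t:\S\to[n]$. It hires the first best-so-far secretary $i$ with $i\ge t(s_i)$. We say that the \emph{order is random} if the pairs $(r_1,s_1),\dots,(r_n,s_n)$ are exchangeable.

\begin{theorem}\label{thm:threshold}
If NF and HI hold and the order is random, then a threshold policy is optimal.
\end{theorem}

\begin{proof}
For measurable $B\subseteq\S$, equation \eqref{eq:gain} gives
\begin{equation}\label{eq:mu}
\mu_i(B):=\E[G_i;T_i,s_i\in B]=\P[r_i=n,s_i\in B]-\sum_{j>i}\E[G_j^+;T_i,s_i\in B].
\end{equation}
The first term on the right does not depend on $i$. For $j>i+1$, swapping secretaries $i$ and $i+1$ preserves the distribution and the value of $G_j^+=\one_{T_j}g_j(s_j)^+$, and it maps the event $\{T_{i+1},s_{i+1}\in B\}$ into $\{T_i,s_i\in B\}$. So when we pass from $i$ to $i+1$, the sum loses one nonnegative term and its other terms do not grow. Hence $\mu_i(B)\le\mu_{i+1}(B)$.

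Since $T_n$ implies $r_n=n$, we may take $g_n\equiv1$ and define $t(s)=\min\{i:g_i(s)>0\}$. This policy rejects no positive gain. It can accept a negative gain only on an event $\{T_j,s_j\in B\}$ with $B=\{s:g_i(s)>0>g_j(s)\}$ and $i<j$. Such an event has probability zero, since $G_j<0$ on it while $\mu_j(B)\ge\mu_i(B)\ge0$. By \eqref{eq:slack} the policy is optimal.
\end{proof}

\paragraph{The Dual LP}
Now let $\S$ be finite and write $E_{i,s}=T_i\cap\{s_i=s\}$. Put $a(i,s)=\P[r_i=n,s_i=s]$ and $c(i,s,j,s')=\P[E_{j,s'}\mid E_{i,s}]$ for $j<i$. The programs of \cite{DLPV}, indexed by the pairs with $\P[E_{i,s}]>0$, are
\begin{align*}
&\max_{z\ge0}\ \sum_{i,s}a(i,s)z(i,s)&&\text{s.t. }\ z(i,s)+\sum_{j<i}\sum_{s'}z(j,s')\,c(i,s,j,s')\le1,\\
&\min_{u\ge0}\ \sum_{i,s}u(i,s)&&\text{s.t. }\ u(i,s)+\sum_{j>i}\sum_{s'}u(j,s')\,c(j,s',i,s)\ge a(i,s).
\end{align*}
The \emph{greedy} dual solution is defined by
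\begin{equation}\label{eq:greedy}
u(i,s)=\Big(a(i,s)-\sum_{j>i}\sum_{s'}u(j,s')\,c(j,s',i,s)\Big)^+,
\end{equation}
with $u(i,s)=0$ if $\P[E_{i,s}]=0$.

\begin{proposition}\label{prop:greedy}
Under NF and HI, the greedy solution is $u(i,s)=\E[G_i^+;E_{i,s}]$. It is optimal for the dual, and both programs have value $\Opt$.
\end{proposition}

\begin{proof}
Each $G_j$ is constant on $E_{j,s'}$. So the positive part of \eqref{eq:mu} with $B=\{s\}$ says that the numbers $\E[G_i^+;E_{i,s}]$ satisfy \eqref{eq:greedy}. They are therefore dual feasible, and by Step 1 their sum is $\Opt$.

For the primal take $z(i,s)=\P[\tau^*=i\mid E_{i,s}]$, as in \cite{DLPV}. By NF the left side of the constraint is $\P[\tau^*\le i\mid E_{i,s}]\le1$. By HI we have $a(i,s)z(i,s)=\P[\tau^*=i,r_i=n,s_i=s]$, so the objective is $\Opt$. Weak duality finishes the proof.
\end{proof}

By scaling $z$, or by running $\tau^*$ only with some probability, we see that primal values and winning probabilities both fill $[0,\Opt]$. This is the statement of Propositions 9 and 10 of \cite{DLPV}. Also, in Theorem~\ref{thm:threshold} we may take $t(s)$ to be the first $i$ with $u(i,s)>0$, or $n$ if there is none.

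\section{Application: Secretary with Samples}\label{sec:samples}

Here $n+k$ distinct numbers are put in uniformly random order. The first $k$ are samples and the rest are the secretaries. The signal $s_i\in\{0,\dots,k\}$ counts the samples below secretary $i$. For $0\le m\le n-i$ let
\[
w_m(i,s)=\binom{n-i}{m}\binom ks\frac{(k-s+m)!\,(s+n-1-m)!}{(n+k)!},
\qquad
d(i,s)=w_0(i,s)-\sum_{m=1}^{n-i}\frac{w_m(i,s)}m .
\]
The next statement is Theorems 16 and 17 of \cite{DLPV}, with the products written as factorials.

\begin{theorem}\label{thm:samples}
For all $n$ and $k$ a threshold policy is optimal, and the greedy solution is $u(i,s)=d(i,s)^+$.
\end{theorem}

\begin{proof}
\emph{Step 1: Thresholds.}
Let $y_j$ count the earlier numbers, samples included, that exceed secretary $j$. The $y_j$ are independent, and $y_1,\dots,y_i$ determine $H_i$. On $T_i$, the next best-so-far secretary is the first $j>i$ with $y_j\le k-s_i$, and its signal is $k-y_j\ge s_i$. Iterating, the times and signals of all later best-so-far secretaries are determined by $s_i,y_{i+1},\dots,y_n$. They are therefore independent of $H_i$ given $(T_i,s_i)$. This gives NF, and it gives HI because $X_i=1$ exactly when there are no such secretaries. The order is random, so Theorem~\ref{thm:threshold} applies.

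\medskip
\noindent\emph{Step 2: The meaning of $d$.}
The number $w_m(i,s)$ is the probability that $E_{i,s}$ occurs and exactly $m$ secretaries beat $i$. Indeed, we choose those $m$ secretaries and the $s$ samples below $i$, and then order the numbers above $i$ and the numbers below $i$. If $m\ge1$, the first of the $m$ to arrive is the best of them with probability $1/m$.

Let $Y_i$ indicate that $i$ is the second-to-last best-so-far secretary, and put $D_i=\E[X_i-Y_i\mid H_i]$. By this count and the independence in Step 1, $D_i=d(i,s)/\P[E_{i,s}]$ on $E_{i,s}$, and $D_i=0$ outside $T_i$. The ratio
\[
\frac{w_m(i,s)}{w_0(i,s)}=\binom{n-i}m\prod_{\ell=1}^m\frac{k-s+\ell}{s+n-\ell}
\]
is nonincreasing in $i$ and in $s$, and the signals of best-so-far secretaries never decrease. So $D_i>0$ implies $D_j\ge0$ for all $j>i$.

\medskip
\noindent\emph{Step 3: $G_i^+=D_i^+$.}
Both sides vanish outside $T_i$. On $T_i$ we have $\sum_{j\ge i}Y_j=1-X_i=\sum_{j>i}X_j$, and hence $D_i=\E[X_i-\sum_{j>i}D_j\mid H_i]$. Suppose that $G_j^+=D_j^+$ for all $j>i$. Comparing with \eqref{eq:gain},
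\[
G_i=D_i-\E\Big[\sum_{j>i}D_j^-\ \Big|\ H_i\Big]\quad\text{on }T_i .
\]
Thus $G_i\le D_i$, with equality where $D_i>0$ by Step 2. This completes the backward induction, and Proposition~\ref{prop:greedy} gives $u(i,s)=\E[D_i^+;E_{i,s}]=d(i,s)^+$.
\end{proof}

\paragraph{Gilbert and Mosteller}
Suppose instead that the signals are independent and uniform on $[0,1]$ and induce the ranks. On $T_i$, the later best-so-far secretaries are determined by $s_i,\dots,s_n$, which gives the independence in Step 1. Steps 2 and 3 apply with the densities $w_m(i,s)=\binom{n-i}m(1-s)^ms^{n-1-m}$, and with $s^{i-1}$ in place of $\P[E_{i,s}]$. So it is optimal to hire the first best-so-far secretary with $d(i,s_i)>0$, which is the rule of \cite{GM}.

\section{Application: Advice from a Binary Classifier}\label{sec:binary}

Here the ranks form a uniform permutation and $\S=\{Y,N\}$. Given the ranks, the signals are independent. The best secretary receives $Y$ with probability $p$ and each other secretary receives $N$ with probability $p'$, where $p,p'\in[\frac12,1]$. The next statement is Theorems 19 and 20 of \cite{DLPV}.\footnote{The exponent in $L$ is the one obtained in the proof of Theorem 20 of \cite{DLPV}; the statement there prints $(1-p')/p$. We use $0^0=1$.}

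\begin{theorem}\label{thm:binary}
A threshold policy with $t(Y)\le t(N)$ is optimal. As $n\to\infty$,
\[
\frac{t(N)}n\to e^{\frac{p-1}{p'}},\qquad
\frac{t(Y)}n\to\Big(\frac{1-p'}p\Big)^{\frac1{p'}}e^{\frac{p-1}{p'}},\qquad
\Opt\to L:=\Big(\frac{1-p'}p\Big)^{\frac{1-p'}{p'}}e^{\frac{p-1}{p'}},
\]
and $\Opt\ge L$ for every $n$.
\end{theorem}

\begin{proof}
\emph{Step 1: Thresholds.}
Condition on $T_i$ and on the ranks and signals of secretaries $i,\dots,n$. This fixes $X_i$ and all $T_j,s_j$ with $j>i$. The first $i-1$ secretaries lie below $i$ in uniformly random order, and each independently has signal $N$ with probability $p'$. So the conditional law of $H_i$ depends only on $s_i$, which gives NF and HI. The order is random, so Theorem~\ref{thm:threshold} applies.

The same description gives $c(j,s',i,N)=p'/i$ and $c(j,s',i,Y)=(1-p')/i$. With $v_i=\frac ni\sum_{j>i}\sum_su(j,s)$, recursion \eqref{eq:greedy} becomes
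\begin{equation}\label{eq:binary}
n\,u(i,Y)=\big(p-(1-p')v_i\big)^+,\qquad n\,u(i,N)=\big(1-p-p'v_i\big)^+ .
\end{equation}
Thus $u(i,Y)\ge u(i,N)$, and $t(Y)\le t(N)$.

\medskip
\noindent\emph{Step 2: Their limits.}
The two expressions in \eqref{eq:binary} add up to $\phi(v_i)-v_i$, where $\phi(v)=\max\{1,\,p+p'v,\,v\}$. Therefore
\[
v_n=0,\qquad v_{i-1}=v_i+\frac{\phi(v_i)}{i-1}\quad(i\ge2),\qquad \Opt=\frac{\phi(v_1)}n .
\]
Let $\Phi(v)=\int_0^vdx/\phi(x)$. For $x\ge v_i$ we have $\phi(v_i)\le\phi(x)\le\phi(v_i)+x-v_i$, so $\ln\frac i{i-1}\le\Phi(v_{i-1})-\Phi(v_i)\le\frac1{i-1}$. Summing,
\begin{equation}\label{eq:log}
\ln(n/i)\le\Phi(v_i)\le\ln(n/i)+1/i .
\end{equation}
By \eqref{eq:binary}, $u(i,s)>0$ exactly when $v_i<b_s$, where $b_N=(1-p)/p'$ and $b_Y=p/(1-p')\le\infty$. Hence $t(s)/n\to e^{-\Phi(b_s)}$. Since $\phi=1$ up to $b_N$ and $\phi(v)=p+p'v$ from $b_N$ to $b_Y$, we have $\Phi(b_N)=b_N$ and $\Phi(b_Y)=b_N+\frac1{p'}\ln b_Y$. These give the stated limits.

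\medskip
\noindent\emph{Step 3: The value.}
The slope of $\phi$ is at most one, and it equals one on $[b,\infty)$, where $b=b_Y$ if $p'<1$ and $b=b_N$ otherwise. So $\phi e^{-\Phi}$ is nonincreasing, and it is constant on $[b,\infty)$. Its value at $b$ is $L$. By \eqref{eq:log}, $\Opt\ge\phi(v_1)e^{-\Phi(v_1)}\ge L$.

For large $n$ let $i=\lfloor ne^{-\Phi(b)}\rfloor$, so that $v_i\ge b$ by \eqref{eq:log}. For $2\le j\le i$ the recursion then reads $(j-1)\phi(v_{j-1})=j\phi(v_j)$. Hence $\Opt=\frac in\phi(v_i)=\frac inLe^{\Phi(v_i)}\le Le^{1/i}$, which tends to $L$.
\end{proof}

\section{Discussion and Future Work}

The proof of Theorem~\ref{thm:main} uses the model only through \eqref{eq:forget} and the fact that $X_i$ vanishes outside $T_i$. If \eqref{eq:forget} holds with each $s_i$ replaced by another statistic of $H_i$, the same proof gives an optimal policy that consults only $T_i$ and that statistic. It would be interesting to know which kinds of advice admit a small statistic, such as the signal counts suggested in \cite{DLPV}.

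The linear program keeps one advantage. The argument of \cite{DLPV} realizes every feasible $z$ as the hiring probabilities of a policy. We have neither needed nor reproved this, but it is useful when those probabilities must meet side constraints, as in \cite{BJS}.

\begin{thebibliography}{99}

\bibitem{BCGY} E.~Balkanski, J.~Chatzitheodorou, V.~Gkatzelis, and D.~Yang. A unifying LP framework for secretaries with predictions. arXiv:2612.13514, 2026.

\bibitem{BM} D.~Belomestny and G.~N. Milstein. Monte Carlo evaluation of American options using consumption processes. \emph{Int. J. Theor. Appl. Finance}, 9(4):455--481, 2006.

\bibitem{BJS} N.~Buchbinder, K.~Jain, and M.~Singh. Secretary problems via linear programming. \emph{Math. Oper. Res.}, 39(1):190--206, 2014.

\bibitem{CS} G.~Campbell and S.~M. Samuels. Choosing the best of the current crop. \emph{Adv. Appl. Probab.}, 13(3):510--532, 1981.

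\bibitem{CJM} P.~Carr, R.~Jarrow, and R.~Myneni. Alternative characterizations of American put options. \emph{Math. Finance}, 2(2):87--106, 1992.

\bibitem{CRS} Y.~S. Chow, H.~Robbins, and D.~Siegmund. \emph{Great Expectations: The Theory of Optimal Stopping}. Houghton Mifflin, 1971.

\bibitem{Correa} J.~Correa, A.~Cristi, L.~Feuilloley, T.~Oosterwijk, and A.~Tsigonias-Dimitriadis. The secretary problem with independent sampling. In \emph{SODA}, 2021.

\bibitem{DLPV} P.~D\"utting, S.~Lattanzi, R.~Paes Leme, and S.~Vassilvitskii. Secretaries with advice. arXiv:2011.06726, 2020. Later versions in \emph{EC}, 2021, and \emph{Math. Oper. Res.}, 2024. All numbering and comparisons refer to the arXiv version.

\bibitem{Dynkin} E.~B. Dynkin. The optimum choice of the instant for stopping a Markov process. \emph{Soviet Math. Dokl.}, 4:627--629, 1963.

\bibitem{GM} J.~P. Gilbert and F.~Mosteller. Recognizing the maximum of a sequence. \emph{J. Amer. Statist. Assoc.}, 61(313):35--73, 1966.

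\bibitem{KNR} H.~Kaplan, D.~Naori, and D.~Raz. Competitive analysis with a sample and the secretary problem. In \emph{SODA}, 2020.

\bibitem{KM} S.~Kurokawa and T.~Matsui. Dynamic programming and linear programming for odds problem. arXiv:2107.13146, 2021.

\bibitem{PST} S.~Perez-Salazar, M.~Singh, and A.~Toriello. Robust online selection with uncertain offer acceptance. arXiv:2112.00842, 2021.

\bibitem{Snell} J.~L. Snell. Applications of martingale system theorems. \emph{Trans. Amer. Math. Soc.}, 73:293--312, 1952.

\end{thebibliography}

\end{document}
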